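\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\Ql{\mathbb{Q}_{\ell}}
\newcommand\Zl{\mathbb{Z}_{\ell}}
\newcommand\Qlb{\bar{\mathbb{Q}}_{\ell}}
\newcommand\cO{\mathcal{O}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\vv{\mathbb{V}}
\newcommand\ww{\mathbb{W}}
\newcommand\HH{\mathrm{H}}
\newcommand\oR{\mathbf{R}}
\newcommand\GL{\mathrm{GL}}
\newcommand\IC{\mathrm{IC}}
\newcommand\ten{\otimes}
\newcommand\co{\colon\thinspace}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
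\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title[Independence of $\ell$ for $L^2$-Betti numbers]{Independence of $\ell$ for $L^2$-Betti numbers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lisse $\ell$-adic sheaf on a variety determines a tower of finite \'etale covers, whose Betti numbers, divided by the degree, converge. For smooth proper varieties over a finite field, we show that the limits are the same for all members of a pure compatible system. In characteristic zero, the corresponding statement for geometric families follows from L\"uck's approximation theorem, which has no known counterpart for \'etale fundamental groups. Our result extends to intersection cohomology of normal projective varieties, and to smooth open varieties when the monodromy at infinity is everywhere infinite. It follows that the limits are multiplicative in congruence covers of every level prime to the characteristic. For smooth projective families, their denominators are bounded independently of $\ell$.
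\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Luck}, L\"uck proved that the $L^2$-Betti numbers of a regular covering of a finite complex are the limits of the normalised Betti numbers in any tower of finite regular covers exhausting it. Towers with $\ell$-adic analytic Galois group were studied further in \cite{FL}, \cite{CE} and \cite{BLLS}. For these, a theorem of Harris (\cite{Harris}) expresses the same limits as ranks of modules over an Iwasawa algebra.

Now let $f\co Y \to X$ be a smooth projective morphism of smooth projective varieties over an algebraically closed field $k$, and fix $j$. For each prime $\ell$ invertible in $k$, trivialising the torsion-free quotient of $\oR^jf_*\Zl$ modulo $\ell^n$ gives a connected cover $X_{\ell^n}\to X$. Harris's theorem shows that the limits
$$
\beta_i(\ell):=\lim_{n \to \infty} \frac{b_i(X_{\ell^n})}{[X_{\ell^n}:X]}
$$
exist. There are then two situations:
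\begin{itemize}
\item when $k=\mathbb{C}$, all of these towers exhaust a single covering space of $X(\mathbb{C})$, so L\"uck's theorem implies that $\beta_i(\ell)$ does not depend on $\ell$;
\item when $k$ has characteristic $p>0$, there is no such covering space, and the towers for different primes need have no non-trivial cover in common.
\end{itemize}
In the second case, the Euler characteristic determines $\sum(-1)^i\beta_i(\ell)$, which settles the question for curves. There are also vanishing theorems for certain abelian towers (see \cite{Bhatt}, \cite{RS} and the references given there). We know of no earlier comparison between primes for the individual numbers $\beta_i(\ell)$ in general, even for $i=1$ on a surface, where $\beta_1(\ell)$ measures the growth of Albanese varieties. The Weil conjectures do not apply directly, since the varieties $X_{\ell^n}$ themselves change with $\ell$.

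The purpose of this paper is to prove that these numbers are independent of $\ell$. Theorem \ref{main} states that if $X_0$ is a smooth proper variety over a finite field, then any two compatible pure lisse sheaves on $X_0$ give towers with the same limits. The sheaves need not be known to come from geometry, their traces need not be rational, and $X_0$ need not lift to characteristic zero. The same theorem covers smooth open varieties, provided that the monodromy around every puncture at infinity is infinite. This is so even though independence of $\ell$ for the ordinary Betti numbers of smooth open varieties is unknown. Theorem \ref{mainic} is the analogue for intersection cohomology, and Corollary \ref{families} treats the families $f$ above, over any algebraically closed field of characteristic $p$.

The proof replaces the tower by an object which does have companions at other primes. The cohomology of the $n$th cover is the cohomology of $X$ with coefficients in a space of locally constant functions on the monodromy group. Theorem \ref{approx} shows that we obtain the same limit from the \emph{polynomial} functions of degree at most $s$, as $s \to \infty$. Explicitly, for a semisimple sheaf $\vv$ on a proper variety this gives
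$$
\beta_i=\lim_{s \to \infty}\frac{\sum_{\ww}\rk \ww\cdot \dim \HH^i(X,\ww)}{\sum_{\ww}(\rk \ww)^2},
$$
where $\ww$ runs over the distinct irreducible constituents of $\bigoplus_{t\le s}\vv^{\ten t}$. The theorems of Lafforgue, Deligne and Drinfeld match these constituents for different primes, and weights then match their Betti numbers.

The idea of approximating $L^2$-Betti numbers by algebraic representations is not new. Guerrero S\'anchez and Souza (\cite{GS}), building on work of Fu (\cite{Fu}), conjectured such an approximation for the irreducible representations of a semisimple group, and proved it for products of copies of $\mathrm{SL}_2$. Theorem \ref{approx} only concerns averages of irreducible representations. On the other hand, it holds for every compact linear group over an $\ell$-adic field, including those which are not open in their Zariski closure, and we need this generality.

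We do not prove a full analogue of L\"uck's theorem in characteristic $p$: convergence along arbitrary \'etale towers remains open. Nor do we treat $\ell=p$, or Betti numbers with finite coefficients.

The paper is arranged in four sections.

Section \ref{iwasawa} is purely algebraic. After recalling Harris's theorem, we show that polynomial functions on a compact linear group almost absorb every finite representation (Lemma \ref{absorb}), and deduce Theorem \ref{approx}.

Section \ref{towers} applies this to \'etale towers. Proposition \ref{boundary} shows that the boundary of an open variety contributes nothing to the limit when the monodromy at infinity is infinite.

Section \ref{finite} brings in companions and weights to prove the two main theorems.

In Section \ref{conseq}, we vary the prime to obtain statements which are not visible in any one tower. Corollary \ref{mult} gives multiplicativity in covers of mixed level, and Corollary \ref{families} bounds denominators.

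\tableofcontents

\section{Iwasawa modules and polynomial functions}\label{iwasawa}

Fix a finite extension $K$ of $\Ql$, with ring of integers $\cO$, uniformiser $\pi$ and residue field $\F$. Fix a closed subgroup $\Gamma\le \GL_r(\cO)$, and let $\Gamma_n$ be the kernel of reduction modulo $\ell^n$. Lengths are taken over $\cO$, and tensor products of representations carry the diagonal action.

\subsection{Ranks}

Write $\Lambda:=\cO[[\Gamma]]$, which is left and right Noetherian. Choose an open normal uniform pro-$\ell$ subgroup $\Delta\le\Gamma$, and set $\Lambda_{\Delta}:=\cO[[\Delta]]$. By Lazard's theory (see \cite[Chapters 7 and 8]{DDMS}), $\Lambda_{\Delta}$ and $\F[[\Delta]]$ are Noetherian domains. In particular, $\Lambda_{\Delta}$ has a skew field of fractions $Q$.

\begin{definition}
For a finitely generated right $\Lambda_{\Delta}$-module $N$, set $\rk_{\Delta}N:=\dim_Q(N\ten_{\Lambda_{\Delta}}Q)$. For a finitely generated right $\Lambda$-module $N$, set
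$$
\rk_{\Gamma} N:= \rk_{\Delta}N/[\Gamma:\Delta].
$$
This is additive in exact sequences, and does not depend on $\Delta$.
\end{definition}

\begin{theorem}[Harris]\label{harris}
\
\begin{enumerate}
\item For every finitely generated right $\Lambda$-module $N$,
$$
\lim_{n\to\infty}\frac{\dim_K (N\ten_{\Lambda}K[\Gamma/\Gamma_n])}{[\Gamma:\Gamma_n]}=\rk_{\Gamma}N.
$$
\item If $0\ne a \in \F[[\Delta]]$, then the kernel of $a$ on $\F[\Gamma/\Gamma_n]$ has dimension $o([\Gamma:\Gamma_n])$.
\end{enumerate}
\end{theorem}
\begin{proof}
After restricting scalars, these follow from the cases $\Zl$ and $\F_{\ell}$ of \cite[Theorem 2.1]{BLLS}. For the second part, apply that theorem to the rank zero module $\F[[\Delta]]/a\F[[\Delta]]$. For large $n$, $\F[\Gamma/\Gamma_n]$ is a sum of $[\Gamma:\Delta]$ copies of $\F[\Delta/\Gamma_n]$, on which the kernel and cokernel of $a$ have the same dimension.
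\end{proof}

\begin{lemma}\label{integral}
If $\Gamma'\le\Gamma$ is open and torsion-free, then $[\Gamma:\Gamma']\rk_{\Gamma}N \in \Z$.
\end{lemma}
\begin{proof}
The group $\Gamma'$ is pro-$\ell$, and has finite cohomological dimension by \cite{Serre}. Thus $\cO[[\Gamma']]$ is a Noetherian local ring of finite global dimension (\cite{Brumer}), over which $N$ has a finite free resolution. The number $[\Gamma:\Gamma']\rk_{\Gamma}N=\rk_{\Gamma'}N$ is the alternating sum of the ranks of its terms.
\end{proof}

\subsection{Polynomial functions}

Let $\Gamma$ act on continuous functions on $\Gamma$ by $(\gamma f)(x)=f(x\gamma)$.

\begin{definition}\label{polydef}
Define $P_s$ to be the space of functions $\Gamma \to K$ given by polynomials of degree at most $s$ in the $r^2$ matrix entries. Let $M_s\subset P_s$ be the lattice of functions taking values in $\cO$, and write $h_s:=\dim_KP_s$.
\end{definition}

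Note that $M_s$ is usually much larger than the lattice of polynomials with coefficients in $\cO$. Both $P_s$ and $M_s$ are stable under $\Gamma$, and $M_sM_t\subset M_{s+t}$.

\begin{lemma}\label{polyprops}
\
\begin{enumerate}
\item For fixed $t$, we have $h_{s+t}/h_s\to 1$ as $s \to\infty$.
\item For each $m$, the modules $M_s/\pi^m$ embed in the ring of locally constant functions $\Gamma\to\cO/\pi^m$, and their union is the whole ring.
\end{enumerate}
\end{lemma}
\begin{proof}
The graded algebra $\bigoplus_sP_s$ is finitely generated in degree one, so $h_s$ is a non-zero polynomial in $s$ for large $s$. This gives the first part.

If $f \in M_s$ takes values in $\pi^m\cO$, then $\pi^{-m}f\in M_s$, which gives injectivity. By the non-Archimedean Weierstrass theorem (\cite{Kap}), polynomials are uniformly dense in the continuous functions on the compact set $\Gamma\subset K^{r^2}$. Every locally constant function $\Gamma \to \cO$ is therefore congruent modulo $\pi^m$ to a polynomial function, and the latter lies in some $M_s$.
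\end{proof}

The regular representation of a group absorbs any other representation under tensor product. The following is an approximate form of this standard identity.

\begin{lemma}\label{absorb}
Let $W$ be a free $\cO/\pi^m$-module of finite rank $w$, with a continuous $\Gamma$-action. Then there exists $t$ such that for all $s$ there is a $\Gamma$-equivariant injection
$$
(M_s/\pi^m)^{\oplus w}\to M_{s+t}\ten_{\cO}W.
$$
Its cokernel has length $mw(h_{s+t}-h_s)=o(h_s)$.
\end{lemma}
\begin{proof}
Let $W_0$ be the module $W$ with trivial action. By Lemma \ref{polyprops}, we may regard elements of $M_s\ten W_0$ and of $M_{s+t}\ten W$ as functions $f\co\Gamma\to W$. The respective actions send $f$ to $x\mapsto f(x\gamma)$ and to $x \mapsto \gamma\cdot f(x\gamma)$. Define
$$
(\Phi f)(x):=x^{-1}\cdot f(x).
$$
Then $\Phi$ is injective, and it intertwines the two actions because
$$
x^{-1}\cdot f(x\gamma)=\gamma\cdot(x\gamma)^{-1}\cdot f(x\gamma).
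$$

The matrix entries of $x^{-1}$ acting on $W$ are locally constant functions of $x$, so they all lie in $M_t/\pi^m$ for some $t$. Hence $\Phi$ maps $M_s\ten W_0$ into $M_{s+t}\ten W$. The last statement follows by comparing lengths.
\end{proof}

\begin{lemma}\label{smallker}
If $0\ne a \in \F[[\Delta]]$, then the kernel and cokernel of $a$ on $M_s/\pi$ have dimension $o(h_s)$.
\end{lemma}
\begin{proof}
Fix $n$, and apply Lemma \ref{absorb} to $W=\F[\Gamma/\Gamma_n]$. Since $\Delta$ is pro-$\ell$, the $\Delta$-module $M_{s+t}/\pi$ is an iterated extension of trivial modules. Thus $M_{s+t}\ten W$ has a $\Delta$-stable filtration with $h_{s+t}$ quotients, each isomorphic to $W$. It follows that
$$
[\Gamma:\Gamma_n]\dim\ker(a\,|\,M_s/\pi)\le \dim\ker(a\,|\,M_{s+t}\ten W)\le h_{s+t}\dim\ker(a\,|\,W).
$$
Therefore
$$
\limsup_{s\to\infty}\frac{\dim\ker(a\,|\,M_s/\pi)}{h_s}\le\frac{\dim\ker(a\,|\,\F[\Gamma/\Gamma_n])}{[\Gamma:\Gamma_n]},
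$$
and the right-hand side tends to $0$ as $n\to\infty$, by Theorem \ref{harris}. The cokernel has the same dimension as the kernel.
\end{proof}

\subsection{Approximating ranks}

We begin with the uniform subgroup, keeping track of torsion.

\begin{proposition}\label{uniform}
Let $N$ be a finitely generated right $\Lambda_{\Delta}$-module, and write $\rho=\rk_{\Delta}N$.
\begin{enumerate}
\item There is a constant $\mu$ such that for all $m\ge1$,
$$
\limsup_{s\to\infty}\frac{\len(N\ten_{\Lambda_{\Delta}}M_s/\pi^m)}{h_s}\le m\rho+\mu.
$$
\item We have $\dim_K(N\ten_{\Lambda_{\Delta}}P_s)/h_s\to\rho$ as $s\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a map $\Lambda_{\Delta}^{\rho}\to N$ with torsion cokernel. This cokernel is a quotient of a finite sum $\bigoplus_j\Lambda_{\Delta}/a_j\Lambda_{\Delta}$, with each $a_j\ne0$. Write $a_j=\pi^{\mu_j}b_j$, with $b_j$ non-zero modulo $\pi$. Then
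$$
\len\coker(a_j\,|\,M_s/\pi^m)\le \mu_jh_s+m\dim\coker(b_j\,|\,M_s/\pi),
$$
and the last term is $o(h_s)$ by Lemma \ref{smallker}. Right exactness of the tensor product now gives the first part, with $\mu=\sum\mu_j$.

A finitely generated $\cO$-module of rank $e$ has length at least $me$ modulo $\pi^m$. Dividing the first part by $m$ and letting $m\to\infty$ thus gives
$$
\limsup_{s\to\infty}\dim_K(N\ten_{\Lambda_{\Delta}}P_s)/h_s\le\rho.
$$
For the reverse inequality, clear denominators in $N\to N\ten_{\Lambda_{\Delta}}Q\cong Q^{\rho}$ to obtain a map $N\to\Lambda_{\Delta}^{\rho}$ whose cokernel $T$ has rank zero. Then
$$
\rho h_s\le\dim_K(N\ten_{\Lambda_{\Delta}}P_s)+\dim_K(T\ten_{\Lambda_{\Delta}}P_s),
$$
and the last term is $o(h_s)$, by the upper bound applied to $T$.
\end{proof}

Unlike $K[\Gamma/\Gamma_n]$, the representations $P_s$ are not in general induced from $\Delta$, so a further argument is needed to pass from $\Delta$ to $\Gamma$.

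\begin{theorem}\label{approx}
For every finitely generated right $\Lambda$-module $N$,
$$
\lim_{s\to\infty}\frac{\dim_K(N\ten_{\Lambda}P_s)}{h_s}=\rk_{\Gamma}N.
$$
\end{theorem}
\begin{proof}
Write $\rho=\rk_{\Delta}N$, $e=[\Gamma:\Delta]$ and $R=\cO[\Gamma/\Delta]$. By Proposition \ref{uniform}, we may assume that $e>1$. For any continuous $\Gamma$-representation $W$ on a free $\cO$-module of finite rank $w>0$, set
$$
\lambda_m(W):=\limsup_{s\to\infty}\frac{\len(N\ten_{\Lambda}(M_s\ten_{\cO} W/\pi^m))}{wh_s}.
$$

Since $N$ is finitely presented, there is a constant $c$ such that $N\ten_{\Lambda}B$ and $\Tor_1^{\Lambda}(N,B)$ have length at most $c\len B$, for all finite $\Lambda$-modules $B$. Applying $N\ten_{\Lambda}-$ to the injection of Lemma \ref{absorb} therefore gives a map whose kernel and cokernel have length $o(h_s)$. As $h_{s+t}/h_s\to1$, we deduce that $\lambda_m(W)=\lambda_m(\cO)$ for all $W$.

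On the other hand, $M_s\ten_{\cO}R\cong\Lambda\ten_{\Lambda_{\Delta}}M_s$, so Proposition \ref{uniform} gives $\lambda_m(R)\le(m\rho+\mu)/e$. The same bound thus holds for every $\lambda_m(W)$. Dividing by $m$ and letting $m\to\infty$, we obtain
\begin{equation}\label{upper}
\limsup_{s\to\infty}\frac{\dim_K(N\ten_{\Lambda}(P_s\ten_{\cO}W))}{h_s}\le\frac{w\rho}{e}.
\end{equation}

Now let $I\subset R$ be the augmentation ideal, so that $R\ten_{\cO} K=K\oplus(I\ten_{\cO} K)$. This gives
$$
N\ten_{\Lambda_{\Delta}}P_s\cong(N\ten_{\Lambda}P_s)\oplus(N\ten_{\Lambda}(P_s\ten_{\cO}I)).
$$
After division by $h_s$, the dimension of the left-hand side tends to $\rho$, by Proposition \ref{uniform}. By (\ref{upper}), the upper limits for the two summands are at most $\rho/e$ and $(e-1)\rho/e$. These add up to $\rho$, so the first summand has limit $\rho/e=\rk_{\Gamma}N$, as required.
\end{proof}

\section{Towers of \'etale covers}\label{towers}

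In this section, $X$ is a variety (integral, separated and of finite type) of dimension $d$ over an algebraically closed field in which $\ell$ is invertible.

\subsection{$L^2$-Betti numbers}

\begin{definition}\label{towerdef}
Given a lisse $\Qlb$-sheaf $\vv$ on $X$, choose a finite extension $K/\Ql$ over which it is defined, and a lattice. Let $\Gamma\le\GL_r(\cO)$ be the image of $\pi_1(X)$, and define $X_n\to X$ to be the connected Galois cover with group $\Gamma/\Gamma_n$. We call this the cover of \emph{level} $n$.
\end{definition}

We use the same symbol for a continuous $\Gamma$-representation and for the associated sheaf on $X$. In particular, we have lisse sheaves $P_s$ and $M_s$.

\begin{lemma}\label{peterweyl}
If $\vv$ is semisimple, then
$$
P_s\ten_K\Qlb\cong\bigoplus_{\ww}\ww^{\oplus\rk\ww},
$$
where $\ww$ runs over the isomorphism classes of irreducible constituents of $\bigoplus_{t\le s}\vv^{\ten t}$.
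\end{lemma}
\begin{proof}
The left-hand side is the space of matrix coefficients of $\bigoplus_{t\le s}\vv^{\ten t}$, which is a semisimple representation because the coefficient field has characteristic zero. The matrix coefficients of an irreducible $\ww$ form $\rk\ww$ copies of $\ww$, and those of non-isomorphic irreducibles are linearly independent.
\end{proof}

\begin{proposition}\label{twolimits}
For any bounded constructible complex $\cK$ of $K$-sheaves on $X$, the limits
$$
\lim_{n\to\infty}\frac{\dim\HH^i_c(X_n,\cK)}{[X_n:X]}\quad\text{and}\quad\lim_{s\to\infty}\frac{\dim\HH^i_c(X,\cK\ten P_s)}{h_s}
$$
exist, and are both equal to $\rk_{\Gamma}N$ for a finitely generated $\Lambda$-module $N$.
\end{proposition}
\begin{proof}
Choose an integral model for $\cK$. Its compactly supported cohomology with coefficients in the sheaves $(\cO/\pi^n)[\Gamma/\Gamma_n]$ gives a compatible system of perfect complexes, whose limit is perfect over $\Lambda$ (see \cite[Rapport, \S 4]{SGA45} at finite level, and \cite{Witte} for the limit). Thus there is a bounded complex $(C,\partial)$ of finitely generated projective right $\Lambda$-modules with
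$$
\HH^i(C\ten_{\Lambda}P)\cong\HH^i_c(X,\cK\ten P)
$$
for all finite-dimensional continuous $K$-representations $P$ of $\Gamma$. For $P=K[\Gamma/\Gamma_n]$, this is $\HH^i_c(X_n,\cK)$.

Since tensor products preserve cokernels,
\begin{align*}
\dim\HH^i(C\ten_{\Lambda}P)={}&\dim(\coker\partial^{i-1}\ten_{\Lambda}P)+\dim(\coker\partial^{i}\ten_{\Lambda}P)\\
&-\dim(C^{i+1}\ten_{\Lambda}P).
\end{align*}
Applying Theorems \ref{harris} and \ref{approx} to each term shows that both limits exist, and additivity of rank identifies them with $\rk_{\Gamma}\HH^i(C)$.
\end{proof}

The second expression shows that the limit is independent of the choices of $K$ and of the lattice.

\begin{definition}
For $X$ smooth, define the \emph{$L^2$-Betti numbers} of $X$ \emph{relative to} $\vv$ by
$$
\beta_i(X,\vv):=\lim_{n\to\infty}\frac{\dim\HH^i(X_n,\Ql)}{[X_n:X]}.
$$
For $X$ normal and projective, define $I\beta_i(X,\vv)$ in the same way, using the intersection cohomology of $X_n$.
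\end{definition}

By Poincar\'e duality on $X_n$ and Proposition \ref{twolimits}, these limits exist, with
\begin{equation}\label{formulae}
\begin{split}
\beta_{2d-i}(X,\vv)&=\lim_{s\to\infty}\dim\HH^i_c(X,P_s)/h_s,\\
I\beta_i(X,\vv)&=\lim_{s\to\infty}\dim\HH^i(X,\IC_X\ten P_s)/h_s.
\end{split}
\end{equation}
Here, the intersection complex $\IC_X$ is normalised to be the constant sheaf in degree $0$ on the smooth locus.

\subsection{Monodromy at infinity}

\begin{definition}\label{infdef}
Say that $\vv$ is \emph{infinitely ramified at infinity} if the following holds. Whenever $c$ is a closed point of a smooth curve $C$, and $g\co C-\{c\}\to X$ is a morphism which does not extend to $C$, the inertia group at $c$ acts on $g^*\vv$ with infinite image.
\end{definition}

\begin{examples}\label{infegs}
\
\begin{enumerate}
\item If $X$ is proper, the condition is vacuous.
\item Let $A\to X$ be a principally polarised abelian scheme whose classifying map to the coarse moduli space is proper. Then its rational Tate module is infinitely ramified at infinity. Indeed, finite inertia at $c$ implies potentially good reduction, by the N\'eron--Ogg--Shafarevich criterion. The map to the moduli space then extends over $c$, and hence so does $g$.
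\end{enumerate}
\end{examples}

\begin{proposition}\label{boundary}
If $X$ is smooth and $\vv$ is infinitely ramified at infinity, then for all $i$ the kernel of
$$
\HH^i_c(X,P_s)\to\HH^i(X,P_s)
$$
has dimension $o(h_s)$.
\end{proposition}
\begin{proof}
Apply de Jong's theorem (\cite[Theorem 4.1]{dJ}) to the finite cover of $X$ corresponding to $\Delta$. This gives a proper, surjective, generically finite map $\phi\co Y\to X$ and an open immersion $j\co Y\to\bar{Y}$, with $\bar{Y}$ smooth and projective and $D=\bar{Y}-Y$ a strict normal crossings divisor. By construction, $\pi_1(Y)$ maps into $\Delta$.

Pullback by $\phi$ multiplies the Poincar\'e pairing by $\deg\phi$, so it is injective on $\HH^i_c(X,P_s)$. We may therefore replace $X$ with $Y$, keeping the sheaves $P_s$. The kernel is then a quotient of $\HH^{i-1}(D,\oR j_*P_s)$, whose dimension is at most that of $\HH^{i-1}(D,\oR j_*\bar{M}_s)$, for $\bar{M}_s:=M_s/\pi$.

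Stratify $D$ by the connected components $Z$ of the loci lying on a given set of components of $D$, and on no others. The sheaves $\oR^bj_*\F$ are constant on each $Z$. Since $\Delta$ is pro-$\ell$, the sheaf $\bar{M}_s$ on $Y$ is an iterated extension of constant sheaves. By the long exact sequences, $(\oR^bj_*\bar{M}_s)|_Z$ is then lisse, and is again an iterated extension of constant sheaves. Hence
$$
\dim\HH^*(D,\oR j_*\bar{M}_s)\le\sum_Z\dim\HH^*_c(Z,\F)\cdot\sum_b\rk(\oR^bj_*\bar{M}_s)|_Z.
$$

It remains to bound these ranks. Let $Z$ lie on exactly $e\ge1$ components of $D$, and let $U$ be the complement of $D$ in the strict localisation of $\bar{Y}$ at a point of $Z$. The maximal pro-$\ell$ quotient of $\pi_1(U)$ is $\Zl^e$, generated by inertia along these components, and $\HH^*(\Zl^e,\F)\cong\HH^*(U,\F)$. By d\'evissage, the stalk of $\oR j_*\bar{M}_s$ thus has cohomology $\HH^*(\Zl^e,\bar{M}_s)$. If $\gamma\in\Delta$ is the image of the first generator, then the Hochschild--Serre spectral sequence gives
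$$
\dim\HH^*(\Zl^e,\bar{M}_s)\le2^e\dim\ker(\gamma-1\,|\,\bar{M}_s).
$$

Take a smooth curve meeting the first of these components transversally at a general point. As $\phi$ is proper, the map from the punctured curve to $X$ does not extend, so Definition \ref{infdef} implies that $\gamma\ne1$. Lemma \ref{smallker}, applied to $a=\gamma-1$, now shows that the bound above is $o(h_s)$.
\end{proof}

\section{Varieties over finite fields}\label{finite}

Let $X_0$ be a normal, geometrically connected variety of dimension $d$ over a finite field $\F_q$ of characteristic $p$, and write $X=X_0\ten\bar{\F}_q$. For a lisse sheaf on $X_0$, the constructions of Section \ref{towers} will always be applied to its restriction to $X$. They are thus unaffected by finite extensions of $\F_q$, and by constant twists.

Fix primes $\ell,\ell'\ne p$, possibly equal, and embeddings $\iota\co\bar{\Q}\to\Qlb$ and $\iota'\co\bar{\Q}\to\bar{\Q}_{\ell'}$.

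\subsection{Companions}

\begin{definition}
A lisse $\Qlb$-sheaf $\vv$ and a lisse $\bar{\Q}_{\ell'}$-sheaf $\vv'$ on $X_0$ are \emph{compatible} if, at each closed point $x$, their characteristic polynomials of Frobenius are the images under $\iota$ and $\iota'$ of a single polynomial over $\bar{\Q}$. We then call $\vv'$ a \emph{companion} of $\vv$.

A sheaf is \emph{pure of weight} $w$ if its Frobenius eigenvalues at each $x$ are algebraic, with all complex absolute values equal to $q^{w\deg(x)/2}$.
\end{definition}

We will use the following results from \cite[\S\S 3.3--3.4]{Weil2}. A pure lisse sheaf on $X_0$ is semisimple on $X$. If $\ww$ is lisse and pure of weight $0$, then $\HH^i_c(X,\ww)$ has integer weights $\le i$. If moreover $X_0$ is smooth, then $\HH^i(X,\ww)$ has weights $\ge i$.

\begin{definition}
For $\ww$ pure of weight $0$, let $\HH^i_c(X,\ww)_j$ be the sum of the generalised Frobenius eigenspaces of weight $j$, and set
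$$
\chi_j(\ww):=\sum_i(-1)^i\dim\HH^i_c(X,\ww)_j.
$$
\end{definition}

By Grothendieck's trace formula, $\chi_j(\ww)$ is the number of reciprocal poles of weight $j$ of $L(X_0,\ww,t)$, less the number of reciprocal zeros of that weight. It therefore takes the same value on compatible sheaves.

\begin{theorem}[Lafforgue, Deligne, Drinfeld]\label{companions}
Let $X_0$ be smooth, and let $\ww$ be a lisse $\Qlb$-sheaf on $X_0$. Assume that every Frobenius eigenvalue is of the form $\iota(\alpha)$, with $\iota'(\alpha)$ an $\ell'$-adic unit. Then $\ww$ has a companion over $\bar{\Q}_{\ell'}$.
\end{theorem}
\begin{proof}
By \cite[Th\'eor\`eme 3.1]{DelFin}, the characteristic polynomials have coefficients in a number field, so \cite[Theorem 1.1]{Drinfeld} applies. Both results depend on \cite[Th\'eor\`eme VII.6]{La}.
\end{proof}

We now realise polynomial functions on the monodromy group as a sheaf of weight $0$, so that \cite{Weil2} controls their cohomology. The coordinate ring of a reductive monodromy group is used in this way in \cite[\S 6]{Pridham}, for a single prime. We need to do so compatibly at two primes.

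\begin{proposition}\label{models}
Let $X_0$ be smooth, and let $\vv,\vv'$ be compatible pure lisse sheaves on $X_0$. Write $P_s,P'_s$ for the associated sheaves of polynomial functions on $X$, with scalars extended to $\Qlb$ and $\bar{\Q}_{\ell'}$. Then for each $s$, after a finite extension of $\F_q$, there are compatible lisse sheaves $\cP_s,\cP'_s$ on $X_0$, pure of weight $0$, which restrict to $P_s,P'_s$. In particular, $P_s$ and $P'_s$ have the same rank $h_s$.
\end{proposition}
\begin{proof}
Twisting both sheaves by the same power of $q^{1/2}\in\bar{\Q}$, we may assume that they have weight $0$. Set $\mathbb{T}=\bigoplus_{t\le s}\vv^{\ten t}$, and define $\mathbb{T}'$ similarly. These are compatible and pure of weight $0$, so are semisimple on $X$.

After a finite extension of $\F_q$, the Jordan--H\"older constituents $\ww_1,\ldots,\ww_e$ of $\mathbb{T}$ (listed with multiplicity) are irreducible on $X$. Their Frobenius eigenvalues correspond to eigenvalues on $\mathbb{T}'$, which are $\ell'$-adic units. By Theorem \ref{companions}, they have companions $\ww'_1,\ldots,\ww'_e$. The Chebotarev density theorem shows that $\bigoplus_a\ww'_a$ and $\mathbb{T}'$ have the same semisimplification, so they are isomorphic on $X$.

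For any lisse sheaf $\ww$ of weight $0$, the weight $2d$ occurs only in $\HH^{2d}_c(X,\ww)$, and this group is a Tate twist of the $\pi_1(X)$-coinvariants of $\ww$. By semisimplicity, $\chi_{2d}(\ww)=\dim\HH^0(X,\ww)$. Taking $\ww=\ww_a^{\vee}\ten\ww_b$ gives
$$
\dim\Hom_X(\ww_a,\ww_b)=\dim\Hom_X(\ww'_a,\ww'_b).
$$
Thus each $\ww'_a$ is irreducible on $X$, and $\ww'_a\cong\ww'_b$ on $X$ precisely when $\ww_a\cong\ww_b$ on $X$.

Let $S$ contain one index for each isomorphism class on $X$, and set
$$
\cP_s:=\bigoplus_{a\in S}\ww_a^{\oplus\rk\ww_a},\qquad\cP'_s:=\bigoplus_{a\in S}(\ww'_a)^{\oplus\rk\ww'_a}.
$$
Lemma \ref{peterweyl} shows that these have the required restrictions.
\end{proof}

\subsection{Smooth varieties}

\begin{lemma}\label{infcompat}
Let $\vv,\vv'$ be compatible pure lisse sheaves on $X_0$. If $\vv$ is infinitely ramified at infinity, then so is $\vv'$.
\end{lemma}
\begin{proof}
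Take $g\co C-\{c\}\to X$, and assume that $g^*\vv'$ has finite inertia at $c$. We must show that the same holds for $g^*\vv$. Replacing $C$ by a finite cover and extending $\F_q$, we may assume that all the data are defined over $\F_q$, and that $g^*\vv'$ is unramified at $c$. Its stalk at $c$ is then pure, by \cite[Corollaire 1.8.10]{Weil2}.

By \cite[Th\'eor\`eme 9.8]{DelConst}, the two representations of the Weil group at $c$ have compatible semisimplifications. Inertia therefore acts unipotently on $g^*\vv$, and all the eigenvalues of a Frobenius lift have the same weight. The logarithm of monodromy lowers weights by $2$, so it must vanish.
\end{proof}

\begin{theorem}\label{main}
Let $X_0$ be a smooth, geometrically connected variety over $\F_q$, and let $\vv,\vv'$ be compatible pure lisse sheaves on $X_0$. Assume that $X_0$ is proper, or more generally that $\vv$ is infinitely ramified at infinity. Then
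$$
\beta_i(X,\vv)=\beta_i(X,\vv')
$$
for all $i$.
\end{theorem}
\begin{proof}
For each $s$, take $\cP_s,\cP'_s$ as in Proposition \ref{models}. The group $\HH^i_c(X,\cP_s)$ has weights $\le i$, while $\HH^i(X,\cP_s)$ has weights $\ge i$. All of the spaces $\HH^i_c(X,\cP_s)_j$ with $j\ne i$ therefore lie in the kernel of the map between these groups. That kernel depends only on the sheaf $P_s$ on $X$, and has dimension $o(h_s)$ by Proposition \ref{boundary}. Hence
$$
\dim\HH^j_c(X,P_s)=(-1)^j\chi_j(\cP_s)+o(h_s).
$$
Combining this with (\ref{formulae}) gives
$$
\beta_{2d-j}(X,\vv)=(-1)^j\lim_{s\to\infty}\frac{\chi_j(\cP_s)}{h_s}.
$$

By Lemma \ref{infcompat}, the same formula holds for $\vv'$ and $\cP'_s$, with the same denominators $h_s$. Since $\cP_s$ and $\cP'_s$ are compatible, $\chi_j(\cP_s)=\chi_j(\cP'_s)$, which completes the proof.
\end{proof}

\begin{remarks}
\
\begin{enumerate}
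\item If $\vv$ is constant, then $\beta_i(X,\vv)$ is the ordinary $\ell$-adic Betti number of $X$. Removing the condition at infinity would therefore prove independence of $\ell$ for the Betti numbers of all smooth varieties over $\bar{\F}_p$, which is a well-known open problem.
\item The theorem has content even when $\ell=\ell'$, since $\iota$ and $\iota'$ may induce different places of the field of traces. We have made no assumption that the two monodromy groups have the same dimension as Lie groups over $\Ql$ and $\Q_{\ell'}$. This is why Theorem \ref{approx} was formulated for polynomials over $K$, rather than over $\Ql$.
\end{enumerate}
\end{remarks}

\subsection{Singular varieties}

\begin{theorem}\label{mainic}
Let $X_0$ be a normal, geometrically connected projective variety over $\F_q$, and let $\vv,\vv'$ be compatible pure lisse sheaves on $X_0$. Then $I\beta_i(X,\vv)=I\beta_i(X,\vv')$ for all $i$.
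\end{theorem}
\begin{proof}
Let $U_0\subset X_0$ be the smooth locus. Since $X$ is normal, $\pi_1(U)\to\pi_1(X)$ is surjective, so restriction to $U$ does not change the monodromy groups. Proposition \ref{models} gives compatible sheaves $\cP_s,\cP'_s$ on $U_0$. Their restrictions to $U$ extend to the lisse sheaves $P_s,P'_s$ on $X$, so their intersection complexes restrict on $X$ to $\IC_X\ten P_s$ and $\IC_X\ten P'_s$.

By Gabber's theorem (\cite[Theorem 3]{Fujiwara}), intermediate extensions of compatible pure sheaves have compatible trace functions, so these two complexes have the same $L$-function. Their $i$th cohomology groups on $X$ are pure of weight $i$, by \cite[Corollaire 5.3.2]{BBD} and properness. The dimensions of these groups can thus be read off from the $L$-function, giving
$$
\dim\HH^i(X,\IC_X\ten P_s)=\dim\HH^i(X,\IC_X\ten P'_s).
$$
The result now follows from (\ref{formulae}).
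\end{proof}

\section{Varying the prime}\label{conseq}

\subsection{Congruence covers}

Take $X_0$ and $\vv$ as in Theorem \ref{main}.

\begin{definition}
Say that a connected finite \'etale cover $Y\to X$ is a \emph{congruence cover} if it is dominated by a connected component of
$$
X^{(1)}_{n}\times_X\cdots\times_XX^{(e)}_{n}
$$
for some $n$, where the $X^{(a)}_n$ are the covers of level $n$ for finitely many companions $\vv^{(1)},\ldots,\vv^{(e)}$ of $\vv$, at any primes other than $p$.
\end{definition}

It is immediate from the definition that $\beta_i(-,\vv)$ is multiplicative in the covers $X_n$ attached to $\vv$ itself. The following result extends this to covers which can be linearly disjoint from all of these.

\begin{corollary}\label{mult}
For every congruence cover $Y\to X$, we have
$$
\beta_i(Y,\vv)=[Y:X]\,\beta_i(X,\vv).
$$
\end{corollary}
\begin{proof}
Every connected finite \'etale cover $Z$ of $X$ descends to a finite extension of $\F_q$, and the pullback of $\vv$ to $Z$ is still infinitely ramified at infinity. By Theorem \ref{main}, the number $\beta_i(Z):=\beta_i(Z,\vv)$ may therefore be calculated using any of the sheaves $\vv^{(a)}$.

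A connected component $Z'$ of $Z\times_XX^{(a)}_n$ is the cover of $Z$ of level $n$ for $\vv^{(a)}$. Calculating with $\vv^{(a)}$ thus gives $\beta_i(Z')=[Z':Z]\beta_i(Z)$. Applying this for $a=1,\ldots,e$ in turn, we obtain the same equality for any connected component $Z'$ of $Z\times_XX^{(1)}_n\times_X\cdots\times_XX^{(e)}_n$.

The components of $X^{(1)}_n\times_X\cdots\times_XX^{(e)}_n$ are isomorphic Galois covers of $X$ dominating $Y$. The choices $Z=X$ and $Z=Y$ therefore lead to the same cover $Z'$ of $X$. Hence $[Z':X]\beta_i(X)=[Z':Y]\beta_i(Y)$, as required.
\end{proof}

\begin{corollary}\label{denominators}
If $\Gamma'$ is the geometric monodromy group of any companion of $\vv$, and $\Gamma''\le\Gamma'$ is open and torsion-free, then $[\Gamma':\Gamma'']\,\beta_i(X,\vv)\in\Z$. In particular, if one companion has torsion-free geometric monodromy, then the $L^2$-Betti numbers relative to every companion are integers.
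\end{corollary}
\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{twolimits} and Lemma \ref{integral}.
\end{proof}

\subsection{Smooth projective families}

We finally return to the situation of the introduction.

\begin{corollary}\label{families}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a smooth projective variety over $k$, and let $f\co Y\to X$ be smooth and projective. Fix $j$, and let $r$ be the $j$th Betti number of the fibres of $f$. Then the rational number
$$
\beta_i(X,\oR^jf_*\Ql)
$$
is independent of $\ell\ne p$. Its denominator divides $\prod_{a=1}^r(\ell^a-1)$ for every prime $\ell>r+1$ other than $p$.
\end{corollary}
\begin{proof}
Spread out to smooth projective morphisms $\mathcal{Y}\to\mathcal{X}\to S$, where $S$ is an integral scheme of finite type over $\F_p$ and $\mathcal{X}\to S$ has geometrically connected fibres. For each $\ell\ne p$, the torsion-free quotient of $\oR^jf_*\Zl$ is lisse of rank $r$ on $\mathcal{X}$. Let $\mathcal{T}_n\to\mathcal{X}$ be the $\GL_r(\Z/\ell^n)$-torsor of its bases modulo $\ell^n$.

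Each geometric fibre of $\mathcal{T}_n\to S$ is a disjoint union of copies of the cover of level $n$ of the corresponding fibre of $\mathcal{X}$, so has the same normalised Betti numbers as that cover. As $\mathcal{T}_n\to S$ is smooth and proper, these Betti numbers do not depend on the fibre. We may therefore replace $X$ with the geometric fibre over a closed point of $S$.

On this fibre, the sheaves $\oR^jf_*\Ql$ are compatible and pure of weight $j$, by \cite[Corollaire 3.3.9]{Weil2}. Theorem \ref{main} now gives the first statement.

If $\ell>r+1$, then $\GL_r(\Ql)$ has no element of order $\ell$. A Sylow pro-$\ell$ subgroup of the monodromy group $\Gamma\le\GL_r(\Zl)$ is therefore torsion-free. It is open, and its index divides $\prod_{a=1}^r(\ell^a-1)$, the prime-to-$\ell$ part of the order of $\GL_r(\F_{\ell})$. The second statement thus follows from Corollary \ref{denominators}.
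\end{proof}

\begin{remark}
Take $k=\bar{\F}_p$. For $m$ prime to $p$, let $X(m)\to X$ be the connected cover trivialising the torsion-free quotients of the sheaves $\oR^jf_*\Zl$ modulo $m$. Corollaries \ref{mult} and \ref{families} show that
$$
\lim_{n\to\infty}\frac{b_i(X(m\ell^n))}{[X(m\ell^n):X]}
$$
depends on neither $m$ nor $\ell$. This identifies the only possible value for the limit of $b_i(X(m))/[X(m):X]$ over all $m$, ordered by divisibility. We have not shown that the latter limit exists, because the error term in Harris's theorem is not known to be uniform in $m$.
\end{remark}

\end{document}
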